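\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ug}{\underline{g}}
\newcommand{\ue}{\underline{e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{One McKay--Thompson Series Determines the Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ordinary McKay--Thompson series see a finite group only through its characters. If the moonshine module is a vertex operator algebra, then each $r$-tuple of automorphisms has a natural series of \emph{width $r$}, its twisted genus $r$ partition function. We prove that if $g_1,\dots,g_d$ generate a finite group $G$, then the single series attached to $(g_1,\dots,g_d,e)$ determines $G$, and with it the character table and the graded trace of every element. This holds for every self-dual vertex operator algebra of CFT type, and the width $d+1$ is best possible for every $d$. For holomorphic algebras we show that these series are modular for the mapping class group, and we identify their invariance groups up to outer automorphisms of $G$. In particular, one series of width $3$ determines the monster, and its invariance group is exactly the corresponding nonabelian level subgroup.
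\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\emph{Monstrous moonshine} assigns to each element $g$ of the monster $\mathbb{M}$ the \emph{McKay--Thompson series}
$$T_g(\tau):=\sum_{n\geq0}\Tr\big(g\,|\,V^\natural_n\big)q^{n-1},\qquad q:=e^{2\pi i\tau},$$
where $V^\natural$ is the vertex operator algebra of Frenkel, Lepowsky and Meurman \cite{FLM}. Conway and Norton \cite{CN} predicted, and Borcherds \cite{Bor} proved, that $T_g$ is the Hauptmodul of an explicit genus zero group. These functions are also \emph{replicable}, so that $T_g$ determines the series of all the powers of $g$.

Moonshine in a broader sense is now known to be common. DeHority, Gonzalez, Vafa and Van Peski \cite{DGVV} gave every finite group a graded module with modular trace functions. Evans and Gannon \cite{EG} constructed actions of solvable groups on holomorphic vertex operator algebras with prescribed anomaly. Dong, Ren and Wang \cite{DRW} recently showed that every finite group is the full automorphism group of such an algebra.

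It is then natural to ask how much of a group can be recovered from its moonshine. Graded traces depend only on characters, and non-isomorphic groups can share both a character table and its power maps \cite{Dade}. To separate such \emph{Brauer pairs}, Dawsey and Ono \cite{DO} attached series of \emph{width $r$} to $r$-tuples of group elements, using the $r$-characters of Frobenius. Their motivation was the theorem of Hoehnke and Johnson \cite{HJ} that the $1$-, $2$- and $3$-characters determine a group. Each of their series is a linear combination of the multiplicity generating functions, so the group is encoded in the way the whole family is labelled. They asked for a refinement in which character tables can be reconstructed from the Fourier expansions themselves.

We give such a refinement for the moonshine modules that come from vertex operator algebras. It recovers the entire group, and it needs only one series.

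Throughout, $V=\bigoplus_{n\geq0}V_n$ is a complex vertex operator algebra with $V_0=\C\vac$. We assume that $V$ is \emph{self-dual}, meaning that it has a nondegenerate invariant bilinear form, which we normalize by $(\vac,\vac)=1$. We write $\langle v_1(z_1)\cdots v_m(z_m)\rangle$ for the rational function with expansion $(\vac,Y(v_1,z_1)\cdots Y(v_m,z_m)\vac)$. For each $n$ we fix a basis $B_n$ of $V_n$, and we denote the dual basis by $\{b^*\}$.

\begin{defn}
The \textbf{width $r$ McKay--Thompson series} of $\ug=(g_1,\dots,g_r)\in\Aut(V)^r$ is
\begin{equation}\label{T}
T_V(\ug):=\sum_{n_1,\dots,n_r\geq0}t_1^{n_1}\cdots t_r^{n_r}\sum_{b_i\in B_{n_i}}\Big\langle\prod_{i=1}^r b_i(x_i)\,(g_ib_i^*)(y_i)\Big\rangle.
\end{equation}
It is a formal power series in $t_1,\dots,t_r$ with coefficients in $\C(x_1,y_1,\dots,x_r,y_r)$.
\end{defn}

\begin{rmk}
If $r=1$ and $-t_1/(x_1-y_1)^2=q/(1+q)^2$, then $T_V(g)=\sum_n\Tr(g|V_n)q^n$ (see Lemma \ref{qp}). For the tuple $\ue=(e,\dots,e)$ of identity elements, (\ref{T}) is the genus $r$ partition function studied in \cite{Zhu,GV,TW,CC}. The $g_i$ are not required to commute.
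\end{rmk}

Our first theorem gives the exact width at which one series determines the group.

\begin{theorem}\label{main}
For every $d\geq1$, the following are true.
\begin{enumerate}
\item Let $V$ and $V'$ be self-dual. Suppose that $g_1,\dots,g_d\in\Aut(V)$ and $g_1',\dots,g_d'\in\Aut(V')$ generate finite groups $G$ and $G'$. If
$$T_V(g_1,\dots,g_d,e)=T_{V'}(g_1',\dots,g_d',e),$$
then $g_i\mapsto g_i'$ extends to an isomorphism $\varphi\colon G\to G'$. Moreover, $\Tr(g|V_n)=\Tr(\varphi(g)|V'_n)$ for all $g\in G$ and all $n$.
\item Width $d$ is not enough. There are strongly rational $V$ and $V'$, with $d$-tuples $\ug$ and $\ug'$ generating non-isomorphic finite groups, for which $T_V(\ug)=T_{V'}(\ug')$.
\end{enumerate}
\end{theorem}

\begin{rmk}
Part (1) assumes nothing about rationality, unitarity or convergence. It separates every Brauer pair, whichever faithful actions are chosen. It also shows that the one series determines all of the series of \cite{DO} for the module $V$, in every width. Every finite group has a faithful action of the required kind, for instance by permuting the factors of a tensor power of $V^\natural$.
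\end{rmk}

We next turn to modularity. Recall that $V$ is \emph{strongly rational} if it is also rational and $C_2$-cofinite. Such a $V$ is \emph{holomorphic} if it is its own only irreducible module. For small nonzero $t_i$, the M\"obius transformations
$$\gamma_i(z):=y_i+\frac{t_i}{z-x_i}$$
generate a Schottky group, which uniformizes a compact Riemann surface $X$ of genus $r$. If $\ug$ generates $G$, then $\gamma_i\mapsto g_i$ defines a principal $G$-bundle $P(\ug)$ on $X$, with monodromy $\rho\colon\pi_1(X)\to G$. Let $\mathcal{T}_r$ be Teichm\"uller space, and let $\Mod_r$ be the mapping class group. The \emph{level subgroup}
$$\Gamma(\ug):=\{\alpha\in\Mod_r\ :\ \rho\circ\alpha\text{ is conjugate to }\rho\}$$
has index at most $|G|^{2r}$.

Let $F_r$ be the free group on $s_1,\dots,s_r$. For $w\in F_r$ we write $w(\ug)$ for its value at $\ug$, and for $\beta\in\Aut(F_r)$ we let $\ug^\beta$ be the tuple with entries $\beta(s_i)(\ug)$. We call $\ug$ \emph{redundant} if some $\ug^\beta$ ends in $e$. This is the case when one entry lies in the subgroup generated by the others, and so it is automatic for $r>\log_2|G|$.

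\begin{theorem}\label{modular}
Let $V$ be holomorphic, let $r\geq2$, and suppose that $\ug\in\Aut(V)^r$ generates a finite group $G$. Then the following are true.
\begin{enumerate}
\item The quotient $T_V(\ug)/T_V(\ue)$ converges for small $t_i$, and it continues to a meromorphic function $f_{\ug}$ on $\mathcal{T}_r$. If $\alpha\in\Gamma(\ug)$, then $f_{\ug}\circ\alpha$ is a constant multiple of $f_{\ug}$.
\item Conversely, suppose that $\ug$ is redundant and that $f_{\ug}\circ\alpha$ is a constant multiple of $f_{\ug}$. Then $\rho\circ\alpha=\varphi\circ\rho$ for an automorphism $\varphi$ of $G$ that preserves all graded traces. In particular, if $G$ has no outer automorphisms, then $\Gamma(\ug)$ is exactly the invariance group of $f_{\ug}$ up to constants.
\end{enumerate}
\end{theorem}

\begin{rmk}
Part (1) is what the orbifold theory of Dijkgraaf, Vafa, E.~Verlinde and H.~Verlinde \cite{DVVV} predicts. For the untwisted series, modularity is treated by Carpi and Codogni \cite{CC}. Part (2) is our higher width counterpart of the Hauptmodul property. It says that the function admits essentially no symmetry beyond that of its level structure. Gaberdiel and Volpato \cite{GV} earlier read off algebraic structure, namely information about the Lie algebra $V_1$, from higher genus partition functions.
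\end{rmk}

\begin{rmk}
We leave two points open. As in Norton's generalized moonshine \cite{Norton}, Theorem \ref{modular} allows constant multipliers, and we do not prove that they are roots of unity. Also, if both algebras in Theorem \ref{main} (2) are required to be holomorphic, then we give an example only for $d=2$.
\end{rmk}

Both theorems rest on a replication law that holds in every self-dual vertex operator algebra. We establish it in Section \ref{replication}. In Section \ref{proofs} we prove Theorem \ref{main} (1) and Theorem \ref{modular}. The last section contains the examples that prove Theorem \ref{main} (2), and it returns to the monster.

\section{Replication in higher width}\label{replication}

The following theorem says that a series of width $r$ determines the series of every tuple obtained from it by a change of free generators.

\begin{theorem}\label{replicate}
Let $V$ and $V'$ be self-dual, and let $\ug\in\Aut(V)^r$ and $\ug'\in\Aut(V')^r$. If $T_V(\ug)=T_{V'}(\ug')$, then for every $\beta\in\Aut(F_r)$ we have
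$$T_V(\ug^\beta)=T_{V'}(\ug'^{\beta}).$$
\end{theorem}

\begin{rmk}
Geometrically, $\beta$ changes the generators of the Schottky group. This does not preserve the region where the $t_i$ are small, so it cannot be carried out by substituting into a formal series. We work instead with Laurent coefficients.
\end{rmk}

\subsection{Some lemmas}

We first recall standard facts (see \cite{FHL,Li}). The invariant form is symmetric and is preserved by $\Aut(V)$, and $L_1V_1=0$. Let $Q_h:=\ker(L_1)\cap V_h$ be the space of quasi-primary vectors of weight $h\geq1$. There is an orthogonal decomposition
\begin{equation}\label{sl2}
V=\C\vac\oplus\bigoplus_{h\geq1}\bigoplus_{j\geq0}L_{-1}^jQ_h,
\end{equation}
and $(L_{-1}^ja,L_{-1}^jb)=j!\,(2h)_j\,(a,b)$ for $a,b\in Q_h$, where $(2h)_j$ is the rising factorial. We write $Y(a,z)=\sum_m a_mz^{-m-1}$. If $a\in Q_h$, then
\begin{equation}\label{adjoint}
(a_mu,v)=(-1)^h(u,a_{m'}v),\qquad m':=2h-2-m.
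\end{equation}
In particular, $\langle a(x)b(y)\rangle=(-1)^h(a,b)(x-y)^{-2h}$ for $a,b\in Q_h$.

Correlation functions are symmetric in their insertions, and they are invariant under $\Aut(V)$. The Laurent coefficient of $(z-x)^{-m-1}$ in $\langle a(z)b(x)\cdots\rangle$ is $\langle(a_mb)(x)\cdots\rangle$, and $L_{-1}$ acts by differentiation. Quasi-primary insertions of weight $h$ transform as $h$-differentials under M\"obius maps, and so they are $O(z^{-2h})$ at infinity.

We write $\langle v_1(z_1)\cdots v_m(z_m)\rangle_{\ug}$ for the series (\ref{T}) with these additional insertions in every term. Fix a basis $A_h$ of $Q_h$, with dual basis $\{a^*\}\subset Q_h$. For $k\in\Aut(V)$ we define
\begin{equation}\label{Psi}
\Psi_h(\ug,k):=\sum_{a\in A_h}\big\langle a(u)\,(ka^*)(z)\big\rangle_{\ug}.
\end{equation}

\begin{lemma}\label{qp}
Let $(u,z,t)$ be the variables belonging to the last entry of $(\ug,k)$. Then
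\begin{equation}\label{expand}
T_V(\ug,k)=T_V(\ug)+\sum_{h\geq1}\sum_{j\geq0}\frac{t^{h+j}}{j!\,(2h)_j}(\partial_u\partial_z)^j\,\Psi_h(\ug,k).
\end{equation}
Consequently, $T_V(\ug,k)$ determines, and is determined by, $T_V(\ug)$ together with the $\Psi_h(\ug,k)$. In width one we have $T_V(k)=\sum_n\Tr(k|V_n)q^n$, where $-t/(u-z)^2=q/(1+q)^2$.
\end{lemma}

\begin{proof}
The tensor $\sum_{b\in B_n}b\otimes kb^*$ does not depend on the basis. Choosing a basis adapted to (\ref{sl2}) gives (\ref{expand}). The coefficient of $t^h$ is $\Psi_h$ plus derivatives of the $\Psi_l$ with $l<h$, so the $\Psi_h$ can be found recursively.

If $\ug$ is empty, then $\Psi_h=(-1)^h\Tr(k|Q_h)(u-z)^{-2h}$. With $\lambda:=-t/(u-z)^2$, we obtain
$$T_V(k)=1+\sum_{h\geq1}\Tr(k|Q_h)\sum_{j\geq0}\binom{2h+2j-1}{j}\lambda^{h+j}.$$
The inner sum is $\lambda^hC(\lambda)^{2h-1}/\sqrt{1-4\lambda}$, where $C$ is the Catalan generating function. For $\lambda=q/(1+q)^2$ we have $C(\lambda)=1+q$ and $\sqrt{1-4\lambda}=(1-q)/(1+q)$. The inner sum therefore equals $q^h/(1-q)$, and the last claim follows from (\ref{sl2}).
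\end{proof}

The next lemma moves a field through the $i$th handle. Its untwisted form underlies the recursion of Tuite and Welby \cite{TW}. Brackets denote coefficient extraction, which is applied separately to each term of the series in $t_1,\dots,t_r$.

\begin{lemma}\label{neck}
Let $a\in Q_h$ and $m\in\Z$, and let $m'=2h-2-m$. With any further insertions held fixed, we have
$$\big[\xi^{-m-1}\big]\big\langle a(x_i+\xi)\cdots\big\rangle_{\ug}=(-1)^h\,t_i^{\,m+1-h}\,\big[\eta^{-m'-1}\big]\big\langle(g_ia)(y_i+\eta)\cdots\big\rangle_{\ug}.$$
\end{lemma}

\begin{proof}
The mode $a_m$ maps $V_n$ to $V_{n'}$, where $n':=n+h-m-1$. By (\ref{adjoint}), we have
\begin{align*}
\sum_{b\in B_n}a_mb\otimes g_ib^*
&=\sum_{b\in B_n}\sum_{c\in B_{n'}}(a_mb,c^*)\;c\otimes g_ib^*\\
&=(-1)^h\sum_{c\in B_{n'}}c\otimes g_i(a_{m'}c^*)
=(-1)^h\sum_{c\in B_{n'}}c\otimes(g_ia)_{m'}\,g_ic^*.
\end{align*}
Both sides are zero if $n$ or $n'$ is negative. Multiply by $t_i^n=t_i^{\,m+1-h}t_i^{n'}$, sum over $n$, and insert the two tensor factors at $x_i$ and $y_i$. This gives the two sides of the claim.
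\end{proof}

\subsection{Proof of Theorem \ref{replicate}}

The automorphisms $\beta$ for which the theorem holds, for all choices of the data, are closed under composition. By Nielsen's theorem, it suffices to treat permutations of the generators, the inversion of one generator, and the move $s_r\mapsto s_1s_r$. The inverse of this move is its conjugate by the inversion of $s_1$.

Permuting the entries of $\ug$ permutes the triples $(x_i,y_i,t_i)$. Since
\begin{equation}\label{swap}
\sum_{b\in B_n}b\otimes g_ib^*=\sum_{b\in B_n}g_i^{-1}b^*\otimes b,
\end{equation}
inverting $g_i$ interchanges $x_i$ and $y_i$. These two cases follow.

For the last move, change notation and write the tuple as $(\ug,k)$. By Lemma \ref{qp}, the series $T_V(\ug,k)$ determines $T_V(\ug)$ and every $\Psi_h(\ug,k)$. Apply Lemma \ref{neck} with $i=1$ to each vector $ka^*$ in (\ref{Psi}). We find, for every $m\in\Z$, that
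\begin{equation}\label{formula}
\big[(z-y_1)^{-m'-1}\big]\Psi_h(\ug,g_1k)=(-1)^h\,t_1^{\,h-m-1}\,\big[(z-x_1)^{-m-1}\big]\Psi_h(\ug,k).
\end{equation}
Each coefficient of $\Psi_h(\ug,g_1k)$ is a rational function of $z$, and so it is determined by its Laurent expansion at $y_1$. Hence $\Psi_h(\ug,k)$ determines $\Psi_h(\ug,g_1k)$. A second application of Lemma \ref{qp} gives $T_V(\ug,g_1k)$. None of these formulas depends on $V$, which completes the proof. \qed

\section{Proofs of Theorems \ref{main} (1) and \ref{modular}}\label{proofs}

\subsection{Proof of Theorem \ref{main} (1)}

Write $\ug=(g_1,\dots,g_d)$ and $\ug'=(g_1',\dots,g_d')$, and let $w\in F_d$. Apply Theorem \ref{replicate} to the automorphism of $F_{d+1}$ that fixes $s_1,\dots,s_d$ and sends $s_{d+1}$ to $ws_{d+1}$. This gives
$$T_V\big(\ug,w(\ug)\big)=T_{V'}\big(\ug',w(\ug')\big).$$
Setting $t_1=\cdots=t_d=0$ leaves the width one series of the last entries. By Lemma \ref{qp}, it follows that
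\begin{equation}\label{traces}
\Tr\big(w(\ug)\,|\,V_n\big)=\Tr\big(w(\ug')\,|\,V'_n\big)\qquad\text{for all }w\in F_d\text{ and }n\geq0.
\end{equation}
The empty word gives $\dim V_n=\dim V_n'$. An operator of finite order is the identity exactly when its trace equals the dimension. Therefore $w(\ug)=e$ if and only if $w(\ug')=e$. The surjections from $F_d$ to $G$ and to $G'$ thus have the same kernel. This defines $\varphi$, and (\ref{traces}) is the assertion about traces. \qed

\subsection{Twisted conformal blocks}

For the rest of this section, $V$ is holomorphic, $G\leq\Aut(V)$ is finite, and $U:=V^G$. We use the following known results. The first is a theorem of Riesen together with standard orbifold theory. It is collected in \cite[Theorem 2.1 and Section 3.1]{DRW}.

\begin{itemize}
\item[(O)] The algebra $U$ is strongly rational, and it occurs exactly once in the $U$-module $V$. Every other irreducible $U$-module has positive lowest weight. The Frobenius--Perron dimensions satisfy $\dim V=|G|$ and $\sum_M(\dim M)^2=|G|^2$, where $M$ runs over the irreducible $U$-modules.
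\end{itemize}

The next two results hold for any strongly rational $U$. They are due to Damiolini, Gibney and Tarasca \cite{DGT1,DGT2}, and to Gui and Gui--Zhang \cite{Gui,GZ}, respectively.

\begin{itemize}
\item[(B1)] Over a family of pointed compact Riemann surfaces, with $U$-modules at the marked points, the conformal blocks form a vector bundle. Its rank is computed from the fusion rules by factorization. A marked point carrying $U$ may be removed by inserting $\vac$. The bundle has a natural projectively flat connection, defined by the Virasoro action, whose scalar ambiguity depends only on the central charge.

\item[(B2)] Consider a block on $\mathbb{P}^1$ with modules $M_i$ at $x_i$, their contragredients at $y_i$, and further marked points. Its \emph{sewing} is its contraction with the tensors $\sum_b t_i^{L_0}b\otimes b^*$. Suppose that the closed discs of radius $\delta$ about the $x_i$ and $y_i$ are disjoint and contain no other marked point. Then for $0<|t_i|<\delta^2$ the sewing converges, absolutely and locally uniformly, to a block on $X$. For small $t_i$, the sewings with irreducible $M_i$ span all blocks on $X$. Sewing takes horizontal families to horizontal families, up to a scalar factor that is independent of the modules and the blocks.
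\end{itemize}

We apply these with one marked point $p$ carrying the $U$-module $V$. This gives a bundle $\mathcal{B}$ over the Teichm\"uller space $\mathcal{T}_{r,1}$ of pointed surfaces. The multiplicity of $U$ in a module is at most the Frobenius--Perron dimension of that module. So (O) and (B1) give
\begin{equation}\label{rank}
\operatorname{rank}\mathcal{B}\leq\sum_{M_1,\dots,M_r}\dim V\,\prod_{i=1}^r(\dim M_i)^2=|G|^{2r+1}.
\end{equation}
The important point is that this bound does not depend on $V$.

Since $V$ is holomorphic, the blocks for $V$ itself form a line subbundle $\mathcal{L}\subset\mathcal{B}$, which the connection preserves. Hence $\mathcal{B}\otimes\mathcal{L}^{-1}$ is a flat bundle. Both the pointed mapping class group and $G$ act on its space of flat sections.

Put $\phi_{\ug}(v):=\langle v(p)\rangle_{\ug}$. The $g_i$ are maps of $U$-modules, so $\phi_{\ug}$ is the sewing of a horizontal family of genus zero blocks for $U$. The block $\phi_{\ue}$ generates $\mathcal{L}$ for small $t_i$. By (B2),
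$$\Phi_{\ug}:=\phi_{\ug}\otimes\phi_{\ue}^{-1}$$
is a flat section, and so it extends to the simply connected space $\mathcal{T}_{r,1}$. For a flat section written locally as $\phi\otimes\psi^{-1}$, we call the meromorphic function $\phi(\vac)/\psi(\vac)$ its \emph{vacuum value}. The vacuum value of $\Phi_{\ug}$ continues $T_V(\ug)/T_V(\ue)$. It is independent of $p$, and so it defines the function $f_{\ug}$ on $\mathcal{T}_r$.

We now characterize $\Phi_{\ug}$ in terms of the bundle $P(\ug)$. Let $\mathcal{V}$ be the vertex algebra bundle on $X$ \cite{FB}. It is a union of subbundles $\mathcal{V}^{\leq n}$ of finite rank. Let $P$ be a principal $G$-bundle with a chosen point above $p$, and let $\mathcal{V}_P$ be the twist of $\mathcal{V}$ by $P$ (compare \cite{FS}).

\begin{defn}
A functional $\phi$ on $V$ is a \textbf{$P$-block} if, for every $v\in V$, the formal section $a\mapsto\phi(Y(a,z)v)$ of $\mathcal{V}_P^*$ at $p$ extends to a meromorphic section on $X$ with no pole outside $p$.
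\end{defn}

Here $z$ is a local coordinate at $p$, and the condition is imposed on each $\mathcal{V}_P^{\leq n}$. By the residue theorem and Serre duality, it is equivalent to
\begin{equation}\label{ward}
\phi\big(\Res_{z=0}Y(\sigma,z)v\big)=0
\end{equation}
for all $v$ and all meromorphic sections $\sigma$ of $\mathcal{V}_P\otimes K_X$ with no pole outside $p$. For trivial $P$, this is the usual definition of a conformal block. Since $\mathcal{V}_P$ contains the vertex algebra bundle of $U$, every $P$-block is a block for $U$.

\begin{lemma}\label{unique}
The space of $P$-blocks has dimension at most one.
\end{lemma}

\begin{proof}
Let $D$ be its dimension. For $N\geq1$, the algebra $V^{\otimes N}$ is holomorphic, and $G$ acts faithfully on it by the diagonal action. Its twisted bundle is $\mathcal{V}_P^{\otimes N}$. If $\phi_1,\dots,\phi_N$ are $P$-blocks, then the formal section attached to $\phi_1\otimes\cdots\otimes\phi_N$ and a pure tensor is a product of sections that extend to $X$. So $\phi_1\otimes\cdots\otimes\phi_N$ is a $P$-block for $V^{\otimes N}$. Applying (\ref{rank}) to $V^{\otimes N}$, we find that $D^N\leq|G|^{2r+1}$ for every $N$. Hence $D\leq1$.
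\end{proof}

\begin{lemma}\label{exist}
At every point of $\mathcal{T}_{r,1}$, the value of $\Phi_{\ug}$ is a $P(\ug)$-block.
\end{lemma}

\begin{proof}
First suppose that the $t_i$ are small. Choose $\delta<\delta_1$ so that the closed discs of radius $\delta_1$ about the $x_i$ and $y_i$ are disjoint and miss $p$. Choose $\epsilon<\delta^2$. For $a\in Q_h$ and $v\in V$, let
$$F(a;z):=\langle a(z)v(p)\rangle_{\ug}.$$
By (B2), with two marked points carrying $V$, this converges when all $|t_i|\leq\epsilon$ and $z\neq p$ lies outside the discs of radius $\delta$. It is $O(z^{-2h})$ at infinity. Its Laurent expansion at $p$ is $\phi_{\ug}(Y(a,z-p)v)$.

By Lemma \ref{neck}, the series
$$\xi^hF(a;x_i+\xi)\qquad\text{and}\qquad(-\eta)^hF(g_ia;y_i+\eta)$$
become equal after the substitution $t_i=\xi\eta$. The common series has only nonnegative powers of $\xi$ and $\eta$, since their exponents are the weights $n'$ and $n$ in the proof of that lemma. It converges absolutely for $|\xi|=\delta_1$ and $|\eta|\leq\epsilon/\delta_1$, and hence also for $|\xi|\leq\delta_1$. The same is true with $\xi$ and $\eta$ interchanged. If $|t_i|\leq\epsilon^2/\delta_1^2$, then these two polydiscs cover the neck $\{\xi\eta=t_i:|\xi|,|\eta|\leq\delta_1\}$. As $\gamma_i'=-\eta/\xi$, we conclude that $F$ extends across each neck and satisfies
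$$F(a;z)=\gamma_i'(z)^h\,F(g_ia;\gamma_iz).$$

Thus $F$ is an $h$-differential on $X$ with values in the twist of $Q_h^*$ by $P(\ug)$. In the Schottky atlas all transition maps are M\"obius. So by (\ref{sl2}), the bundle $\mathcal{V}_P^*$ is the product of the trivial line bundle and the jet bundles of these differentials. Since $L_{-1}$ acts by differentiation, the jets of the $F$ give the required extension. Hence $\phi_{\ug}$ is a $P(\ug)$-block.

This proves the lemma on a nonempty open subset of $\mathcal{T}_{r,1}$. For fixed $n$ and large $m$, the spaces $H^0(X,\mathcal{V}_P^{\leq n}\otimes K_X(mp))$ form a holomorphic vector bundle on $\mathcal{T}_{r,1}$. So (\ref{ward}) is an analytic condition, and it holds everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{modular} (1)}

We have already constructed $f_{\ug}$. Let $\alpha\in\Gamma(\ug)$, and lift it to the pointed mapping class group. By Lemma \ref{exist}, the flat section $\alpha^*\Phi_{\ug}$ consists of blocks for a bundle isomorphic to $P(\ug)$. After acting by an element of $G$, which adjusts the chosen point above $p$, it consists of $P(\ug)$-blocks. A nonzero flat section vanishes nowhere. So Lemma \ref{unique} shows that the new section is a pointwise multiple of $\Phi_{\ug}$. Both sections are flat, so the multiple is constant. Since $G$ fixes $\vac$, taking vacuum values gives the claim. \qed

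\subsection{Proof of Theorem \ref{modular} (2)}

Suppose that $f_{\ug}\circ\alpha=\lambda f_{\ug}$, where necessarily $\lambda\neq0$. Let $\Phi':=\alpha^*\Phi_{\ug}$. This is a flat section with vacuum value $\lambda f_{\ug}$. It consists of $P'$-blocks, where $P'$ is the translate of $P(\ug)$ by $\alpha$. We first show that $P'$ has trivial monodromy around each $x_i$, so that it again comes from a tuple.

Fix the $x_i$, the $y_i$ and $p$. Set every $t_i$ equal to a small $t>0$, and write $\Phi'=\phi'_t\otimes\phi_{\ue}^{-1}$. By (B2), $\phi_t'$ is a finite sum of sewings of genus zero blocks that do not depend on $t$. By (O), every term in which some $M_i\neq U$ tends to zero with $t$. The remaining term tends to a genus zero block with $V$ at $p$ and $\vac$ at the other points. This is a one-point block on $\mathbb{P}^1$. Since $U$ occurs once in $V$, it is a multiple of $v\mapsto(\vac,v)$. Moreover, $\phi_t'(\vac)=\lambda T_V(\ug)$ tends to $\lambda$. Therefore
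\begin{equation}\label{limit}
\lim_{t\to0}\phi'_t(v)=\lambda\,(\vac,v)\qquad\text{for all }v\in V.
\end{equation}

Now fix a nonzero $b\in Q_h$. Since $\phi_t'$ is a $P'$-block, the $Q_h^*$-valued series $a\mapsto\phi_t'(Y(a,z-p)b)$ extends to a twisted $h$-differential $F_t(z)\,dz^h$ on $X$. Its only pole is at $p$, of order at most $2h$. We measure it with a $G$-invariant Hermitian norm on $Q_h^*$. Then $\|F_t\|$ is single-valued, and it obeys the maximum principle.

Let $m_t$ be the maximum of $\|F_t\|$ on the circles of radius $\delta$ about the $x_i$ and $y_i$, and put
$$H_t(z):=(z-p)^{2h}F_t(z)/m_t.$$
Outside the discs, $H_t$ is holomorphic, including at $p$ and at infinity. So it is bounded there independently of $t$. On the $i$th neck we have
$$\|\xi^hF_t(x_i+\xi)\|=\|\eta^hF_t(y_i+\eta)\|,\qquad\xi\eta=t,$$
and the maximum principle bounds this by $\delta^hm_t$. It follows that the $H_t$ are locally uniformly bounded on $\mathbb{P}^1\setminus\{x_i,y_i\}$ as $t\to0$. By Montel's theorem, a subsequence converges to a holomorphic section $H$ of the flat bundle associated with $P'$ on this domain. The normalization by $m_t$ ensures that $H\neq0$.

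By (\ref{limit}) and (\ref{adjoint}), the Taylor series of $m_tH_t$ at $p$ converges coefficientwise to the nonzero constant $(-1)^h\lambda(\,\cdot\,,b)$. Hence the Taylor series of $H$ at $p$ is a constant multiple of $(\,\cdot\,,b)$. The multiple is nonzero because $H\neq0$. A constant function is unchanged by analytic continuation, so the monodromy of $P'$ around each $x_i$ fixes $b$. This holds for all quasi-primary $b$, and $G$ acts faithfully on $V$. By (\ref{sl2}), the monodromy is trivial.

The loops around the $x_i$ normally generate the kernel of the map from $\pi_1(X)$ to the Schottky group. Thus $P'=P(\ug')$ for a tuple $\ug'$ that generates $G$. By Lemmas \ref{unique} and \ref{exist}, $\Phi'$ is a constant multiple of $\Phi_{\ug'}$. So $T_V(\ug')$ is a constant multiple of $T_V(\ug)$. Both series have constant term $1$, and hence they are equal.

Finally, we use redundancy. Choose $\beta\in\Aut(F_r)$ such that $\ug^\beta$ ends in $e$. By Theorem \ref{replicate}, we have $T_V(\ug^\beta)=T_V(\ug'^\beta)$. Setting $t_1=\cdots=t_{r-1}=0$ shows that the last entry of $\ug'^\beta$ has the graded trace of the identity, and so it is $e$. Theorem \ref{main} (1) now gives a trace-preserving automorphism of $G$ that carries $\ug^\beta$ to $\ug'^\beta$, and therefore $\ug$ to $\ug'$. Thus $\alpha$ changes $\rho$ by such an automorphism. The trace-preserving automorphisms form a group that contains the inner ones, so the conclusion does not depend on the conventions for the action of $\alpha$. \qed

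\section{Examples}\label{examples}

\subsection{Extraspecial groups and the proof of Theorem \ref{main} (2)}

Let $E$ be the central product of $d$ copies of the dihedral group $D_4$, and let $\zeta$ be its central involution. In the $i$th copy, choose $g_i$ of order $4$ and a reflection $k_i$. Then the $g_i$ commute, $g_i^2=\zeta$, and
$$k_ig_ik_i^{-1}=g_i\zeta,\qquad k_ig_jk_i^{-1}=g_j\quad(j\neq i).$$
The tuple $\ug=(g_1,\dots,g_d)$ generates $G\cong\Z/4\Z\times(\Z/2\Z)^{d-1}$.

Let $V$ be a holomorphic vertex operator algebra on which $E$ acts faithfully, and let $V':=V^{\langle\zeta\rangle}$. By (O), $V'$ is strongly rational. The series (\ref{T}) is invariant under simultaneous conjugation of the entries. Conjugating by products of the $k_i$, we find that
$$T_V(\ug)=T_V\big(g_1\zeta^{\epsilon_1},\dots,g_d\zeta^{\epsilon_d}\big)\qquad\text{for all }\epsilon_i\in\{0,1\}.$$
Averaging over the $\epsilon_i$ replaces each $g_i$ in (\ref{T}) by $g_i(1+\zeta)/2$. This restricts every sum to $V'$. Therefore
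$$T_V(\ug)=T_{V'}(\ug'),$$
where $\ug'$ is the restriction of $\ug$ to $V'$. Since $\zeta$ acts trivially on $V'$, the group generated by $\ug'$ is a proper quotient of $G$. \qed

\subsection{Two groups of order $273$}

Johnson and Sehgal \cite{JS} showed that the $2$-characters do not determine a group. Width two fails in our setting as well, even for holomorphic algebras, and even if all pairs are used.

The reason is the identity
\begin{equation}\label{hyper}
T_V(g_1,g_2)=T_V(g_1^{-1},g_2^{-1}),
\end{equation}
which reflects the hyperelliptic involution. To prove it, apply (\ref{expand}) to both handles. This reduces us to the four-point functions of quasi-primary vectors that have equal weights at $x_i$ and $y_i$. There is a M\"obius involution $\sigma$ that interchanges $x_1$ with $y_1$ and $x_2$ with $y_2$. It satisfies $\sigma'(x_i)\sigma'(y_i)=1$. So these functions are unchanged by the double interchange, and (\ref{swap}) gives (\ref{hyper}).

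Let $G_1:=\Z/7\Z\rtimes\Z/3\Z$ and $G_2:=\Z/13\Z\rtimes\Z/3\Z$, where the generator of $\Z/3\Z$ acts by $2$ and by $3$, respectively. Denote both projections to $\Z/3\Z$ by $\pi$. Let $G_1\times G_2$ act on $V=(V^\natural)^{\otimes7}\otimes(V^\natural)^{\otimes13}$ by permuting the factors, and put
$$G_\pm:=\{(a,b)\in G_1\times G_2\ :\ \pi(a)=\pm\pi(b)\}.$$
Both groups have order $273$ and are generated by two elements. They act on their derived subgroup $\Z/7\Z\times\Z/13\Z$ through the distinct groups $\langle(2,3)\rangle$ and $\langle(4,3)\rangle$. Hence they are not isomorphic.

The map $\theta(a,b):=(a^{-1},b)$ is a bijection from $G_+$ to $G_-$. The series (\ref{T}) is multiplicative under tensor products, so (\ref{hyper}) gives
$$T_V(g_1,g_2)=T_V\big(\theta(g_1),\theta(g_2)\big)\qquad\text{for all }g_1,g_2\in G_+.$$
A pair generates $G_\pm$ exactly when its projections generate $G_1$ and $G_2$. Thus $\theta$ takes generating pairs to generating pairs. By Theorem \ref{main} (1), appending $e$ to such a pair and to its image produces two different series.

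\subsection{The monster}

For $V^\natural$ we have $V_1^\natural=0$ and $Q_2=V_2^\natural$, a space of dimension $196884$. Let $\chi$ be its character. The coefficient of $t_1^2t_2^2$ in $T_{V^\natural}(g_1,g_2)$ has poles of order at most four at $x_1=y_1$ and at $x_2=y_1$. By (\ref{adjoint}), the terms of order four are
$$\frac{\chi(g_1)\chi(g_2)}{(x_1-y_1)^4(x_2-y_2)^4}\qquad\text{and}\qquad\frac{\chi(g_1g_2)}{(x_2-y_1)^4(x_1-y_2)^4}.$$
The difference of the two numerators is the value of the Frobenius $2$-character of $\chi$. So the quantities used in \cite{DO} already appear among the first coefficients of our series, and (\ref{formula}) extracts the traces of longer words from the later ones.

The monster is generated by two elements $g_1$ and $g_2$, and it has no outer automorphisms \cite{Atlas}. By Theorem \ref{main}, the single series
$$T_{V^\natural}(g_1,g_2,e)$$
determines the multiplication table of $\mathbb{M}$ and all of the Hauptmoduln of Conway and Norton. By Theorem \ref{modular}, its quotient by $T_{V^\natural}(e,e,e)$ is a meromorphic function on $\mathcal{T}_3$, and its invariance group up to constants is exactly $\Gamma(g_1,g_2,e)$.

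\end{document}
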